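\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zm}{\mathbb{Z}/m\mathbb{Z}}
\newcommand{\Zq}{\mathbb{Z}/q\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A self-similar tower]{A self-similar tower and improved bounds for three-term
progression-free sets in $\mathbb{F}_p^n$ and in the integers}
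\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct subsets of tori by an induction in which each floor is made of pieces of the previous floor and of
their preimages under a doubling map. They give three-term progression-free subsets of $(\Zm)^n$ of size
$(0.58\,m)^n$, for large $n$ and every fixed $m$ that is not divisible by $4$, in particular for every prime.
The best previous constant, due to Elsholtz and Roth, was $0.554993$. For multiples of $4$ we obtain $0.558$.
In the integers we prove $r_3(N)\ge N\cdot2^{-2.5074\sqrt{\log_2N}}$ for large $N$, where the constant
$2.60685$ was known. We also show that no constant above $0.8022$ is admissible for all moduli. Hence reducible
subsets of tori cannot approach the constant $0.8414\ldots$ of Ellenberg and Gijswijt, which answers a question
of Elsholtz and Roth. All numerical estimates can be verified by hand.
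\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

We call a subset of an abelian group \emph{progression-free} if the equation $x+z=2y$ has no solution in it
with $x\ne z$. (In such a solution all three elements are different.) Let $r_3(G)$ and $r_3(N)$ denote the
maximal cardinality of such a set in a finite group $G$ and in $\{1,\dots,N\}$. We are interested in the
constants $c$ and $C$ for which
\begin{equation}\label{eq:shape}
  r_3\bigl((\Zm)^n\bigr)\ge(c\,m)^{n-o(n)}\qquad\text{and}\qquad
  r_3(N)\ge N\cdot2^{-(C+o(1))\sqrt{\log_2N}},
\end{equation}
where $m$ is fixed and $n,N\to\infty$.

Following Croot, Lev and Pach~\cite{CLP}, Ellenberg and Gijswijt~\cite{EG} showed that an odd prime $m=p$
admits no constant $c$ above a certain number $J_p<1$. These numbers tend to $J_\infty=0.8414\ldots$ as
$p\to\infty$~\cite{BCCGNSU}, and they are sharp for the related problem of tri-coloured sum-free
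sets~\cite{KSS}. In the integers, the work of Kelley and Meka~\cite{KM} and its refinements~\cite{BS,Raghavan}
give $r_3(N)\le N\exp(-(\log N)^{1/6-o(1)})$.

The constructions of Salem and Spencer~\cite{SalemSpencer} and of Behrend~\cite{Behrend} give $c=\frac12$ and
$C=2\sqrt2$. Elsholtz, Proske and Sauermann~\cite{EPS} replaced the interval $[0,\frac12)$, on which these
constructions rest, by a subset of the two-dimensional torus of area $\frac7{24}$ that is \emph{reducible}
(Definition~\ref{def:reducible}). This gave $c=\sqrt{7/24}$, and with Hunter~\cite{EHPS} they deduced
$C=2\sqrt{\log_2(24/7)}$. Very recently Elsholtz and Roth~\cite{ER} built a tower of reducible sets in all
dimensions and reached $c=0.554993$ and $C<2.60685$. To our knowledge these are the best constants known for
general $m$ and for the integers. For a few small moduli more is known: the bases $2.2292$ for
$m=3$~\cite{Lu}, and $3.3074$ for $m=5$ and $8.785$ for $m=15$, reported in~\cite{ER}.

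\subsection*{A self-similar induction step}
In the tower of~\cite{ER} the last coordinate of a point, its \emph{level}, runs through an interval of length
$\frac34$ instead of $\frac12$. This creates progressions whose levels wrap around the circle. They are ruled
out by linear cuts in the next coordinate, which pass the wrap-around on from floor to floor. We keep these
ideas. At a quarter of the levels, however, the slices in~\cite{ER} are of a second and smaller type, in which
the next coordinate is confined to two arcs of total length at most $\frac12$.

We replace these slices by preimages of the previous floor itself under the map
$\sigma(x)=(\frac12,\dots,\frac12)-2x$. Two facts make this possible. First, $x+z=2y$ is equivalent to
$x+z+\sigma(y)=(\frac12,\dots,\frac12)$, and the cuts can be chosen so that they treat the three summands
alike. One and the same set can therefore serve for the end points and, through $\sigma$, for the mid-point.
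Second, although the resulting sets are no longer reducible, the only obstructions are progressions whose
difference has order a power of $2$. Such progressions do not occur modulo an odd number, and they cost nothing
in Behrend's construction.

\subsection*{Results}

\begin{theorem}[Finite groups]\label{thm:main}
Fix an integer $m\ge2$, and let $n$ be sufficiently large.
\begin{enumerate}
\item[(a)] If $4\nmid m$, then $r_3((\Zm)^n)\ge(0.58\,m)^n$. In particular $r_3(\F_p^n)\ge(0.58\,p)^n$ for every
fixed prime $p$.
\item[(b)] For every $m$ we have $r_3((\Zm)^n)\ge(0.558\,m)^n$.
\item[(c)] We have $r_3(\F_7^n)\ge4.4^n$ and $r_3((\Z/15\Z)^n)\ge8.87^n$.
\end{enumerate}
\end{theorem}

Parts (a) and (c) use the new step. Part (b) uses the tower of~\cite{ER} with steeper cuts.

\begin{theorem}[Integers]\label{thm:behrend}
For all sufficiently large $N$,
\[
  r_3(N)\;\ge\;N\cdot2^{-C\sqrt{\log_2N}}\qquad\text{with}\qquad C=2\sqrt{2\log_2(1/0.58)}<2.5074 .
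\]
\end{theorem}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
\toprule
Construction & Moduli & $c$ & $C$\\
\midrule
Interval~\cite{SalemSpencer,Behrend} & all & $0.5$ & $2.8285$\\
Two-dimensional set~\cite{EPS,EHPS} & all & $0.5400$ & $2.6666$\\
Tower~\cite{ER} & all & $0.5549$ & $2.6069$\\
$U_d$ (Section~\ref{sec:moduli}) & all & $0.558$ & \\
$B_d$ (Section~\ref{sec:step}) & $4\nmid m$ & $0.58$ & $2.5074$\\
\bottomrule
\end{tabular}
\caption{Admissible constants in~\eqref{eq:shape}.}
\end{table}

The natural goal for a bound that is uniform in $m$ would be $c=J_\infty$. Accordingly, Elsholtz and Roth
consider the supremum $\kappa^*$ of $(\vol R)^{1/d}$ over all $d$ and all measurable reducible sets $R$ in the
$d$-dimensional torus. They prove $\kappa^*\le J_\infty$ and ask whether the inequality is strict
\cite[Section~8, Problem~5]{ER}. It is, and the goal is unattainable for any construction that covers all
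moduli.

\begin{theorem}[Upper bounds]\label{thm:upper}
If $m$ is a sufficiently large power of $2$, then $r_3((\Zm)^n)\le(0.8022\,m)^n$ for all $n$. Consequently
$0.558<\kappa^*\le0.8022<J_\infty$. Moreover $r_3((\Z/8\Z)^n)\le6.99^n$ for all $n$.
\end{theorem}

For $m=8$ Petrov and Pohoata~\cite{PP} had obtained the base $7.0899$. Theorem~\ref{thm:upper} gives no
information about odd primes, and we do not determine the optimal constant for any $m>2$. For large primes it
remains somewhere between $0.58$ and $0.8415$.

\subsection*{Organisation}
After the preliminaries of Section~\ref{sec:prelim}, we define the sets $B_d$ in Section~\ref{sec:step}. Their
volumes are estimated in Section~\ref{sec:volume}, which completes the proof of Theorem~\ref{thm:main}(a). Parts
(b) and (c) follow in Section~\ref{sec:moduli}. Sections~\ref{sec:behrend} and~\ref{sec:upper} are devoted to
Theorems~\ref{thm:behrend} and~\ref{thm:upper}, and Section~\ref{sec:concluding} to open problems.

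\section{Reducibility and the lifting principle}\label{sec:prelim}

\subsection*{Notation}
Let $\T=\mathbb{R}/\Z$, let $\vol$ be the Haar probability measure on $\T^d$, and let $\|x\|$ be the Euclidean
distance of $x\in\T^d$ from $0$. The \emph{level} $t_x$ of $x\in\T^d$ is its last coordinate, regarded as a real
number in $[0,1)$, and we write $x=(x',t_x)$. Equations between points hold in $\T^d$; equations between levels
hold in $\mathbb{R}$ unless we write $\equiv$. In every dimension we put
\[
  \eta=(\tfrac12,\dots,\tfrac12),\qquad \sigma(x)=\eta-2x .
\]
We have $\vol\sigma^{-1}(X)=\vol X$ for measurable $X$, and
\begin{equation}\label{eq:sigma}
  x+z=2y\quad\Longrightarrow\quad x+z+\sigma(y)=\eta\quad\text{and}\quad\sigma(x)+\sigma(z)=2\sigma(y).
\end{equation}

\subsection*{Reducible sets}
The first of the following two notions is taken from~\cite{EPS}.

\begin{definition}\label{def:reducible}
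A subset $R$ of an abelian group is \emph{reducible} if each non-empty finite $S\subseteq R$ contains a point $y$
such that all solutions of $x+z=2y$ with $x,z\in S$ have $x=z$. It is \emph{weakly reducible} if the same holds
with the weaker conclusion that the order of $x-z$ is a power of $2$ (possibly $1$).
\end{definition}

\begin{proposition}[{\cite[Proposition~2.4]{EPS}}]\label{prop:eps}
Fix $m$, $d$ and a reducible set $S\subseteq(\Zm)^d$. Then $r_3((\Zm)^n)\ge|S|^{n/d-O(\log n)}$ as $n\to\infty$.
\end{proposition}

The passage from tori to finite groups is the averaging argument of~\cite[Section~3]{EPS}.

\begin{corollary}\label{cor:torus}
Let $R\subseteq\T^d$ be measurable with $\vol R>c^d$, where $c>0$. Suppose that $R$ is reducible, or that $R$ is
weakly reducible and $m$ is odd. Then $r_3((\Zm)^n)\ge(cm)^n$ for all sufficiently large $n$.
\end{corollary}

\begin{proof}
For $\alpha\in\T^d$ let $S_\alpha=\{v\in(\Zm)^d:\alpha+v/m\in R\}$. The average of $|S_\alpha|$ over $\alpha$ is
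$m^d\vol R$, so we can fix $\alpha$ with $|S_\alpha|>(cm)^d$. The map $v\mapsto v/m$ is an injective
homomorphism, so $S_\alpha$ inherits (weak) reducibility from $R$. For odd $m$ the two notions agree in
$(\Zm)^d$. Now apply Proposition~\ref{prop:eps}.
\end{proof}

\section{The induction step}\label{sec:step}

For $0\le\xi\le\frac12$ let
\[
  \varphi(\xi)=\min\bigl(\tfrac34,\ \tfrac7{24}+\tfrac54\xi\bigr).
\]
The only property of $\varphi$ that matters in this section is
\begin{equation}\label{eq:phi}
  \xi_1+\xi_2+\xi_3=\tfrac12\quad\Longrightarrow\quad
  \varphi(\xi_1)+\varphi(\xi_2)+\varphi(\xi_3)\le\tfrac78+\tfrac58=\tfrac32 .
\end{equation}
For a set $X\subseteq\T^d$ we write $X(a)=\{x\in X:t_x<a\}$.

\begin{definition}\label{def:B}
Let $B_1=(\frac16,\frac14)\subseteq\T$. For $d\ge1$ let $B_{d+1}\subseteq\T^{d+1}$ be the union of
\begin{align*}
  &\bigl\{(x',t):\ 0<t<\tfrac12,\ \ x'\in B_d(\varphi(t))\bigr\}\qquad\text{and}\\
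  &\bigl\{(x',t):\ \tfrac12<t<\tfrac34,\ \ \sigma(x')\in B_d(\varphi(\tfrac32-2t))\bigr\}.
\end{align*}
\end{definition}

All these sets are open. With $\pi_t=\mathrm{id}$ for $t<\frac12$ and $\pi_t=\sigma$ for $t>\frac12$, every point
$(x',t)\in B_{d+1}$ satisfies $\pi_t(x')\in B_d$. The key to the construction is a statement about three
summands in symmetric roles.

\begin{lemma}\label{lem:three}
Let $a_1+a_2+a_3\le\frac32$ and $x_i\in B_d(a_i)$ for $i=1,2,3$. Then $x_1+x_2+x_3\ne\eta$.
\end{lemma}

\begin{proof}
Let $t_i$ be the level of $x_i$. For $d=1$ the sum $t_1+t_2+t_3$ lies in $(\frac12,\frac34)$, and the claim
follows. Let $d\ge2$ and suppose that $x_1+x_2+x_3=\eta$. Then $t_1+t_2+t_3$ lies in $(0,\frac32)$ and is
congruent to $\frac12$, so it equals $\frac12$. Hence every $t_i$ is below $\frac12$, and
$x_i'\in B_{d-1}(\varphi(t_i))$. By~\eqref{eq:phi} and induction, $x_1'+x_2'+x_3'\ne\eta$, a contradiction.
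\end{proof}

It follows that levels can wrap around in one direction only. This corresponds to property~(B) of the blocks
in~\cite{ER}.

\begin{lemma}\label{lem:wrap}
If $x,y,z\in B_d$ and $x+z=2y$, then $t_x+t_z-2t_y\in\{0,1\}$.
\end{lemma}

\begin{proof}
The number $t_x+t_z-2t_y$ is an integer in $(-\frac32,\frac32)$. Suppose that it is $-1$. Then $t_y>\frac12$, so
$d\ge2$. The number $\xi=\frac32-2t_y$ is positive, and $t_x+t_z+\xi=\frac12$. In particular
$t_x,t_z<\frac12$, and Definition~\ref{def:B} gives
\[
  x'\in B_{d-1}(\varphi(t_x)),\qquad z'\in B_{d-1}(\varphi(t_z)),\qquad \sigma(y')\in B_{d-1}(\varphi(\xi)).
\]
By~\eqref{eq:sigma} these three points have the sum $\eta$. In view of~\eqref{eq:phi} this contradicts
Lemma~\ref{lem:three}.
\end{proof}

\begin{theorem}\label{thm:step}
For every $d\ge1$ the set $B_d$ is weakly reducible.
\end{theorem}

\begin{proof}
Let $S\subseteq B_d$ be finite and non-empty, and let $S_0$ consist of its points of maximal level $t$. If
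$y\in S_0$ and $x+z=2y$ with $x,z\in S$, then $t_x+t_z\ge2t$ by Lemma~\ref{lem:wrap}, so $x,z\in S_0$. For $d=1$
this proves the theorem. For $d\ge2$ we apply the induction hypothesis to
$\{\pi_t(x'):x\in S_0\}\subseteq B_{d-1}$ and choose $y\in S_0$ so that $\pi_t(y')$ is a point as in
Definition~\ref{def:reducible}. If $x+z=2y$ with $x,z\in S_0$, then $\pi_t(x')+\pi_t(z')=2\pi_t(y')$
by~\eqref{eq:sigma}. So the order of $\pi_t(x')-\pi_t(z')$ is a power of $2$. This difference is $x'-z'$ or
$-2(x'-z')$, and $t_x=t_z$, so the order of $x-z$ is a power of $2$ as well.
\end{proof}

\begin{remark}\label{rem:torsion}
The set $B_3$ is not reducible. Take $x\in B_3$ such that $x$ and $\sigma(x')$ both have level above $\frac12$.
The first coordinate $x_1$ is then restricted only through $\sigma(\sigma(x_1))=\frac12+4x_1$. So $B_3$ contains
the four points $x+(\frac j4,0,0)$, each of which is the mid-point of its two neighbours. For this reason
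Theorem~\ref{thm:main}(a) excludes the multiples of $4$.
\end{remark}

\section{Volumes and growth rate}\label{sec:volume}

\begin{proposition}\label{prop:volume}
There is $\rho>0.58$ such that $\vol B_d\ge\frac1{12}\rho^{d-1}$ for all $d\ge1$.
\end{proposition}

\subsection*{The volume recursion}
Let $\psi(t)=t$ for $t\le\frac12$ and $\psi(t)=\frac32-2t$ for $t>\frac12$, and put
$v_d(\xi)=\vol B_d(\varphi(\xi))$. Since $\varphi>\frac14$ and $\sigma$ preserves measure,
\begin{equation}\label{eq:rec}
  v_1(\xi)=\tfrac1{12},\qquad v_{d+1}(\xi)=\int_0^{\varphi(\xi)}v_d(\psi(t))\,dt,\qquad \vol B_d=v_d(\tfrac12).
\end{equation}
We shall find a function that is enlarged by a factor of more than $0.58$ under this recursion.

\subsection*{A test function}
Put $\zeta=1/0.58=\frac{50}{29}$. For a measurable function $h\colon[0,\frac12]\to[0,1]$ write
$H(s)=\int_0^sh$, and consider the equation
\begin{equation}\label{eq:h}
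  h(\xi)=\begin{cases}
  \frac23-\zeta\bigl(H(\frac12)-H(\varphi(\xi))\bigr)&\text{for }0\le\xi\le\frac16,\\[0.5ex]
  1-\frac\zeta2\,H\bigl(\frac32-2\varphi(\xi)\bigr)&\text{for }\frac16<\xi\le\frac12 .
  \end{cases}
\end{equation}
Note that $\varphi$ maps $[0,\frac16]$ onto $[\frac7{24},\frac12]$, and that $\varphi(\xi)=\frac34$ for
$\xi\ge\frac{11}{30}$. The right-hand side lies in $[\frac{107}{348},\frac23]$ in the first case and in
$[1-\frac\zeta4,1]$ in the second. As a function of $h$ it is a contraction for the supremum norm, with factor
$\frac\zeta4<1$. So~\eqref{eq:h} has a solution $h$ with values in $[0,1]$, which we fix. It equals $1$ on
$[\frac{11}{30},\frac12]$.

\begin{lemma}\label{lem:H}
We have $\zeta H(\frac12)>\frac23$.
\end{lemma}

\begin{proof}
Put $\delta=1-h$ on $(\frac16,\frac12]$. Then $\delta$ vanishes beyond $\frac{11}{30}$, and
\begin{equation}\label{eq:delta}
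  \delta(\xi)=\tfrac\zeta2H(s)\quad\text{with}\quad s=\tfrac{11}{12}-\tfrac52\xi,\qquad
  \text{for }\tfrac16<\xi\le\tfrac{11}{30}.
\end{equation}
On $[0,\frac16]$ we have $h=\ell+e$, where
\[
  \ell(\xi)=\tfrac23-\zeta\bigl(\tfrac12-\varphi(\xi)\bigr)=\tfrac{107}{348}+\tfrac{125}{58}\xi,\qquad
  e(\xi)=\zeta\int_{\varphi(\xi)}^{1/2}\delta\;\ge\;0 .
\]
Let
\[
  E=\int_0^{1/6}e,\qquad D=\int_{1/6}^{1/2}\delta,\qquad D_1=\int_{1/6}^{1/2}(\xi-\tfrac16)\,\delta(\xi)\,d\xi .
\]
Since $\int_0^{1/6}\ell=\frac{113}{1392}$, we have
\begin{equation}\label{eq:Hhalf}
  H(\tfrac12)=\tfrac{577}{1392}+E-D .
\end{equation}

\emph{An upper bound for $D$.} In~\eqref{eq:delta} we have $\xi-\frac16=\frac25(\frac12-s)$. Substituting and
exchanging the order of integration, we get
\[
  D=\frac\zeta5\int_0^{1/2}(\tfrac12-\xi)\,h(\xi)\,d\xi,\qquad
  D_1=\frac\zeta{25}\int_0^{1/2}(\tfrac12-\xi)^2\,h(\xi)\,d\xi .
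\]
We insert $h=\ell+e$ and $h=1-\delta$ on the two ranges. The terms without $e$ and $\delta$ are
\begin{align*}
  \int_0^{1/6}(\tfrac12-\xi)\,\ell(\xi)\,d\xi+\tfrac1{18}&=\tfrac{208}{2349}<0.0885484,\\
  \int_0^{1/6}(\tfrac12-\xi)^2\,\ell(\xi)\,d\xi+\tfrac1{81}&=\tfrac{31}{972}-\tfrac{5375}{902016}<0.0259342 .
\end{align*}
For the terms with $e$ we use $\frac12-\xi\le\frac12$. For those with $\delta$ we use
$\frac12-\xi=\frac13-(\xi-\frac16)$ and $(\frac12-\xi)^2\ge\frac19-\frac23(\xi-\frac16)$. This gives
\[
  \tfrac{29}{10}D\le0.0885484+\tfrac12E-\tfrac13D+D_1,\qquad
  \tfrac{29}2D_1\le0.0259342+\tfrac14E-\tfrac19D+\tfrac23D_1 .
\]
Eliminating $D_1$ we find $(\frac{97}{30}+\frac2{249})D\le0.0904232+\frac{43}{83}E$, and hence
\begin{equation}\label{eq:D}
  D\le0.027897+0.16\,E .
\end{equation}

\emph{A lower bound for $E$.} Let $w=\frac3{16}$. We have $h(s)\ge\frac3{10}+s$ on $[0,w]$, because $h\ge\ell$ on
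$[0,\frac16]$ and $h\ge1-\frac\zeta4>\frac12$ afterwards. Thus $H(s)\ge\frac3{10}s+\frac12s^2$ on $[0,w]$.
In~\eqref{eq:delta} we have $\xi-\frac7{24}=\frac25(w-s)$, so
\begin{align*}
  E&=\frac{4\zeta}5\int_{7/24}^{11/30}(\xi-\tfrac7{24})\,\delta(\xi)\,d\xi
  =\frac{8\zeta^2}{125}\int_0^w(w-s)H(s)\,ds\\
  &\ge\frac{160}{841}\Bigl(\frac{w^3}{20}+\frac{w^4}{24}\Bigr)>0.000072 .
\end{align*}

By~\eqref{eq:Hhalf} and~\eqref{eq:D},
\[
  H(\tfrac12)\ge0.414511-0.027897+0.84\cdot0.000072>0.386674>\tfrac{29}{75}=\tfrac2{3\zeta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:volume}]
Let $\varepsilon=\zeta H(\frac12)-\frac23>0$. The integral $\int_0^ah(\psi(t))\,dt$ equals $H(a)$ for
$a\le\frac12$, and $\frac32H(\frac12)-\frac12H(\frac32-2a)$ for $\frac12\le a\le\frac34$. By~\eqref{eq:h}, the
number $\zeta\int_0^{\varphi(\xi)}h(\psi(t))\,dt$ is therefore $h(\xi)+\varepsilon$ for $\xi\le\frac16$ and
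$h(\xi)+\frac32\varepsilon$ otherwise. In both cases it is at least $(1+\varepsilon)h(\xi)$. With
$\rho=(1+\varepsilon)/\zeta$, the recursion~\eqref{eq:rec} gives $v_d\ge\frac1{12}\rho^{d-1}h$ by induction.
Finally $h(\frac12)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Choose $d$ with $\vol B_d>0.58^d$. For odd $m$ the claim follows from Theorem~\ref{thm:step} and
Corollary~\ref{cor:torus}. If $m=2m'$ with $m'$ odd, then $(\Zm)^n\cong(\Z/2\Z)^n\times(\Z/m'\Z)^n$, and
$(\Z/2\Z)^n\times A$ is progression-free whenever $A$ is. So this case reduces to the odd one, which is trivial
for $m'=1$.
\end{proof}

\section{Multiples of four and small moduli}\label{sec:moduli}

\subsection*{Reducible sets with steeper cuts}
For multiples of $4$ we need sets that are reducible in the full sense, and we return to the two types of slices
of~\cite{ER}. For $0\le\xi\le\frac12$ let $\chi(\xi)=\frac14+\frac32\xi$; this function also
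satisfies~\eqref{eq:phi}. For $t\in\T$ let $\tau(t)\in[0,1)$ be the representative of $\frac12-2t$.

\begin{definition}\label{def:U}
We define $U_d\subseteq\T^d$ and, for $\frac14\le a\le1$, sets $V_d^a\subseteq\T^d$. Let
$U_1=(\frac16,\frac14)$ and $V_1^a=\tau^{-1}(U_1)$. The set $U_{d+1}$ consists of the points $(x',t)$ with
\[
  0<t<\tfrac12\ \text{ and }\ x'\in U_d(\chi(t)),\qquad\text{or}\qquad
  \tfrac12<t<\tfrac34\ \text{ and }\ x'\in V_d^{\chi(3/2-2t)} .
\]
The set $V_{d+1}^a$ consists of the points $(x',t)$ with $\max(0,a-\frac12)<\tau(t)<a$ and
\[
  x'\in V_d^{\chi(\tau(t))}\ \text{ if }\tau(t)<\tfrac12,\qquad x'\in U_d\ \text{ if }\tau(t)\ge\tfrac12 .
\]
\end{definition}

With $\frac13+\xi$ in place of $\chi(\xi)$ this is the recursion of~\cite{ER}, up to a change of coordinates and
the choice of the lowest floors. That other cuts are admissible is noted in~\cite[Remark~3.6(b)]{ER}. Our only
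contribution here is that the slope $\frac32$ gives a larger growth rate.

\begin{proposition}\label{prop:U}
The sets $U_d$ and $V_d^a$ are reducible, and $\vol U_d\ge\frac1{12}\cdot1.792^{-(d-1)}$.
\end{proposition}

Since $1/1.792>0.558$, Theorem~\ref{thm:main}(b) follows from this and Corollary~\ref{cor:torus}.

\begin{proof}
\emph{Reducibility.} We first claim that $x+z\ne2y$ whenever $x\in U_d(a_1)$, $z\in U_d(a_2)$, $y\in V_d^{a_3}$
and $a_1+a_2+a_3\le\frac32$. Otherwise $t_x+t_z+\tau(t_y)\equiv\frac12$. For $d=1$ this is impossible. For
$d\ge2$ the sum lies in $(0,\frac32)$, so it is $\frac12$, and all three terms are below $\frac12$. Then $x'$,
$z'$, $y'$ contradict the claim in dimension $d-1$, by~\eqref{eq:phi} for $\chi$.

As in Lemma~\ref{lem:wrap}, the claim shows that $t_x+t_z\ge2t_y$ for all $x,y,z\in U_d$ with $x+z=2y$. Every
slice of $U_d$ lies in $U_{d-1}$ or in some $V_{d-1}^a$ and is reducible by induction. So a finite subset of
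$U_d$ has a point as in Definition~\ref{def:reducible} among its points of maximal level.

Now let $S\subseteq V_d^a$ be finite and non-empty, and let $S_0$ be the set of its points with the maximal value
$\tau_0$ of $\tau(t)$. The set $P=\{x':x\in S_0\}$ is reducible by induction (for $d=1$ it is a single point).
Choose $y\in S_0$ such that $y'$ is a point of $P$ as in Definition~\ref{def:reducible}, and let $x+z=2y$ with
$x,z\in S$. Then $\tau(t_x)+\tau(t_z)-2\tau_0$ is an integer in $(-1,0]$, so $x,z\in S_0$ and $x'=z'$. Moreover
$2t_x\equiv2t_y\equiv t_x+t_z$, so $t_x=t_z$.

\emph{Volumes.} In this proof let $\zeta=1.792$. For $h,k\colon[0,\frac12]\to[0,1]$ let $\tilde k$ be the
extension of $k$ by the value $1$ on $(\frac12,1]$, and let $\tilde h$ be the extension of $h$ by
$\tilde h(t)=k(\frac32-2t)$ on $(\frac12,\frac34]$. It suffices to find measurable $h$ and $k$ with
$h(\frac12)=1$ and
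\begin{equation}\label{eq:hk}
  k(\xi)=\zeta\int_{\max(0,\chi(\xi)-1/2)}^{\chi(\xi)}\tilde k,\qquad
  h(\xi)\le\zeta\int_0^{\min(\chi(\xi),3/4)}\tilde h .
\end{equation}
Indeed, Definition~\ref{def:U} and induction then give $\vol U_d(\chi(\xi))\ge\frac1{12}\zeta^{1-d}h(\xi)$ and
$\vol V_d^{\chi(\xi)}\ge\frac1{12}\zeta^{1-d}k(\xi)$.

The right-hand side of the equation for $k$ is a contraction, with factor $\frac\zeta2<1$, on the non-decreasing
functions $[0,\frac12]\to[0,1]$. Let $k$ be its fixed point. The function $K(s)=\int_0^sk$ is convex, and we put
$K_1=K(\frac14)$, $K_2=K(\frac12)$ and $I=\int_0^{1/4}K=\int_0^{1/4}(\frac14-\xi)k(\xi)\,d\xi$. We have
\[
  k(\xi)=\zeta K(\chi(\xi))\quad(\xi\le\tfrac16),\qquad
  k(\xi)=\zeta\bigl(K_2+u-K(u)\bigr)\ \text{ with }u=\tfrac32(\xi-\tfrac16)\quad(\xi\ge\tfrac16).
\]
Integration over $[0,\frac12]$ gives
\begin{equation}\label{eq:K2}
  K_2=\tfrac{2\zeta}3\bigl(\tfrac12K_2+\tfrac18-I\bigr).
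\end{equation}
On $[0,\frac16]$ the function $k$ is convex, so it lies below the chord from $\zeta K_1$ to $\zeta K_2$. On
$[\frac16,\frac14]$ we use $k\le\zeta(K_2+u)$. Hence
\[
  K_1\le\zeta\bigl(\tfrac1{12}K_1+\tfrac16K_2+\tfrac1{192}\bigr),\qquad
  I\le\zeta\bigl(\tfrac7{432}K_1+\tfrac{13}{864}K_2+\tfrac1{6912}\bigr).
\]
These inequalities yield $K_1\le0.3511K_2+0.011$ and $I\le0.0372K_2+0.00058$, and then~\eqref{eq:K2} yields
$K_2>0.3324$. By convexity,
\[
  \int_0^{1/2}K\;\le\;I+\tfrac18(K_1+K_2)\;\le\;0.2061K_2+0.002 .
\]
Now define
\[
  h(\xi)=\begin{cases}
  1-\frac\zeta2K_2-\zeta(\frac12-\chi(\xi))&\text{for }0\le\xi\le\frac16,\\
  1-\frac\zeta2K(1-3\xi)&\text{for }\frac16<\xi\le\frac13,\\
  1&\text{for }\frac13<\xi\le\frac12 .
  \end{cases}
\]
Since $K_2\le\frac12$, we have $0\le h\le1$, and therefore
$h(\xi)\le1-\zeta\int_{\min(\chi(\xi),3/4)}^{3/4}\tilde h$ for all $\xi$. So the inequality in~\eqref{eq:hk}
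follows from
\begin{align*}
  \int_0^{3/4}\tilde h&=\frac12-\frac\zeta{48}+\Bigl(\frac12-\frac\zeta{12}\Bigr)K_2-\frac\zeta6\int_0^{1/2}K\\
  &\ge0.46206+0.2891K_2>0.5581>\frac1\zeta .\qedhere
\end{align*}
\end{proof}

\subsection*{Two small moduli}
For a given odd $m$ the step of Section~\ref{sec:step} can be carried out directly in $\Zm$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $m\in\{7,15\}$, $\theta=\frac{m-1}2$ and $L=\frac{m+\theta}2$. Levels are now integers in $[0,m)$, and
$\sigma(x)=(\theta,\dots,\theta)-2x$. Put $\psi(t)=t$ for $0\le t\le\theta$ and $\psi(t)=m+\theta-2t$ for
$\theta<t\le L$. Define $\varphi$ and $h$ on $\{0,\dots,\theta\}$ by the following table.
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}rlll@{}}
\toprule
$m$ & $\varphi(0),\dots,\varphi(\theta)$ & $h(0),\dots,h(\theta)$ & $\rho$\\
\midrule
$7$ & $2,3,4,5$ & $465,692,894,1000$ & $4.4$\\
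$15$ & $4,5,6,8,9,11,11,11$ & $345,458,570,795,896,1000,1000,1000$ & $8.87$\\
\bottomrule
\end{tabular}
\end{center}
In both cases $\xi_1+\xi_2+\xi_3=\theta$ implies $\varphi(\xi_1)+\varphi(\xi_2)+\varphi(\xi_3)<m+\theta$, and
\begin{equation}\label{eq:disc}
  \sum_{t=0}^{\varphi(\xi)}h(\psi(t))>\rho\,h(\xi)\qquad(0\le\xi\le\theta).
\end{equation}
Let $S_1=\{2\}$. Let $S_{d+1}$ consist of the points $(x',t)$ with $0\le t\le L$ such that $x'$ (if
$t\le\theta$) or $\sigma(x')$ (if $t>\theta$) is a point of $S_d$ of level at most $\varphi(\psi(t))$.

Three points of $S_d$ whose levels add up to less than $m+\theta$ never have the sum $(\theta,\dots,\theta)$.
For $d=1$ this holds because $6\not\equiv\theta\pmod m$. For $d\ge2$ the levels would add up to exactly $\theta$,
and the induction of Lemma~\ref{lem:three} applies. If $x+z=2y$ in $S_d$ with $t_x+t_z=2t_y-m$, then
$t_y>\theta$ and $t_x+t_z+\psi(t_y)=\theta$, which is excluded as in Lemma~\ref{lem:wrap}. Since $\sigma$ is a
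bijection, the proof of Theorem~\ref{thm:step} shows that $S_d$ is reducible. By~\eqref{eq:disc} and the
argument for Proposition~\ref{prop:volume}, $|S_d|>\rho^d$ for large $d$. Proposition~\ref{prop:eps} finishes
the proof.
\end{proof}

\section{Potentials and Behrend's construction}\label{sec:behrend}

The method of~\cite{EHPS} needs a function on the building block whose second differences control $x-z$. By
Remark~\ref{rem:torsion} we can only hope to control a multiple of $x-z$, but this turns out to be enough.

\begin{proposition}\label{prop:potential}
For every $d\ge1$ and $\varepsilon>0$ there are a measurable set $R\subseteq B_d$ with
$\vol(B_d\setminus R)\le\varepsilon$ and a bounded measurable function $f\colon R\to[0,\infty)$ such that
\begin{equation}\label{eq:pot}
  f(x)+f(z)-2f(y)\;\ge\;\|2^{d-1}(x-z)\|^2\qquad\text{for all }x,y,z\in R\text{ with }x+z=2y .
\end{equation}
\end{proposition}

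\begin{proof}
For $d=1$ take $R=B_1$ and $f(t)=2t^2$. Suppose that $R$ and $f\le M$ have been found in dimension $d$, and let
$0<g<\frac12$. Put
\begin{gather*}
  R^+=\bigl\{(x',t)\in B_{d+1}:\ t\notin(\tfrac12-g,\tfrac12),\ \ \pi_t(x')\in R\bigr\},\\
  f^+(x',t)=2At^2+4f(\pi_t(x')),\qquad A=4^d+(8M+d)/g^2 .
\end{gather*}
As $\pi_t$ preserves measure, $\vol(B_{d+1}\setminus R^+)\le g+\vol(B_d\setminus R)$, which can be made
arbitrarily small.

Let $x,y,z\in R^+$ with $x+z=2y$. By Lemma~\ref{lem:wrap}, $t_x+t_z=2t_y+\kappa$ with $\kappa\in\{0,1\}$. The
first term of $f^+$ contributes
\[
  2A(t_x^2+t_z^2-2t_y^2)=A\bigl((t_x-t_z)^2+4\kappa t_y+\kappa^2\bigr)\ge A\bigl((t_x-t_z)^2+\kappa\bigr)
\]
to $f^+(x)+f^+(z)-2f^+(y)$. On the other hand
$\|2^d(x-z)\|^2\le\|2^d(x'-z')\|^2+4^d(t_x-t_z)^2$. We distinguish two cases.

\emph{Case 1: $\kappa=0$, and $t_x$ and $t_z$ lie on the same side of $\frac12$.} Then $t_y$ lies on this side
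too, and the three points use the same map $\pi\in\{\mathrm{id},\sigma\}$. By~\eqref{eq:sigma}
and~\eqref{eq:pot} the second term of $f^+$ contributes at least $4\|2^{d-1}(\pi x'-\pi z')\|^2$. For either
choice of $\pi$ this is at least $\|2^d(x'-z')\|^2$. Since $A\ge4^d$, we are done.

\emph{Case 2: otherwise.} Now $(t_x-t_z)^2+\kappa\ge g^2$, so the first term contributes at least
$4^d(t_x-t_z)^2+8M+d$. The second term contributes at least $-8M$, and $\|2^d(x'-z')\|^2\le d$.
\end{proof}

The rest is the argument of Green and Wolf~\cite{GreenWolf} in the form of~\cite[Section~3]{EHPS}, with an extra
factor $2^{d-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:behrend}]
By Propositions~\ref{prop:volume} and~\ref{prop:potential} we can fix $d$, a set $R\subseteq\T^d$ with
$\vol R=c^d$ for some $c>0.58$, and a function $f\colon R\to[0,M]$ with~\eqref{eq:pot}. Let $n=kd$ and
$\delta=\frac14N^{-1/n}$. On $R^k\subseteq\T^n$ consider $F(x_1,\dots,x_k)=f(x_1)+\dots+f(x_k)$. Cutting
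$[0,kM]$ into half-open intervals of length $\delta^2/2$, we find a measurable set $S\subseteq R^k$ with
$\vol S\ge c^n\delta^2/(2kM+1)$ on which $F$ takes values in one such interval. If $x+z=2y$ in $S$,
then~\eqref{eq:pot} gives
\begin{equation}\label{eq:close}
  \|2^{d-1}(x-z)\|^2\le F(x)+F(z)-2F(y)<\delta^2 .
\end{equation}

For uniformly random $b\in\T^n$ and $j\ge1$, the point $2^{d-1}jb$ is uniformly distributed, so
$\|2^{d-1}jb\|<\delta$ has probability at most $(2\delta)^n=2^{-n}/N$. Hence there is $b$ with
$\|2^{d-1}jb\|\ge\delta$ for $1\le j\le N$. By~\eqref{eq:close}, the set $\{1\le j\le N:a+jb\in S\}$ is then
progression-free for every $a\in\T^n$. Averaging over $a$ gives
\[
  r_3(N)\;\ge\;N\vol S\;\ge\;\frac{N\,c^n\,N^{-2/n}}{16\,(2kM+1)} .
\]
With $n=\sqrt{2\log_2N/\log_2(1/c)}+O(1)$ we obtain the second bound in~\eqref{eq:shape} with the constant
$2\sqrt{2\log_2(1/c)}$. Since $c>0.58$, this constant is strictly smaller than $C$, and the theorem follows.
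\end{proof}

\section{Upper bounds}\label{sec:upper}

Our argument uses the rank method of~\cite{CLP,EG} with the binomial basis of~\cite{BCCGNSU}. Following Petrov and
Pohoata~\cite{PP}, we first make the fibres of the doubling map equally large and then work in the cosets of the
subgroup of doubles. The additional observation is that one rank estimate can exploit at the same time the total
degree of a basis function and its degree in the leading binary digits.

\begin{proposition}\label{prop:upper}
Let $m=2q$, where $q\ge2$ is a power of $2$. For $0<u<1$ put $Y=1+u+\dots+u^{q-1}$ and $w=u^{q/2}$. Then for all
$n$
\[
  r_3\bigl((\Zm)^n\bigr)\le\Gamma^n,\qquad\text{where}\qquad\Gamma^2=\frac{2\,Y^2(1+w)^2}{(1+u)\,u^{q-1}} .
\]
\end{proposition}

\begin{proof}
For $b\in\{0,\dots,q-1\}^n$ let $|b|=\sum_ib_i$ and $e_b(v)=\prod_i\binom{v_i}{b_i}\bmod2$. By Lucas' theorem
$e_b$ is a function on $(\Zq)^n$, and by triangularity these functions form a basis of all functions
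$(\Zq)^n\to\F_2$. Vandermonde's identity reads $e_b(v+v')=\sum_{b'+b''=b}e_{b'}(v)e_{b''}(v')$. A function has
\emph{degree at most} $\Delta$ if it is a combination of the $e_b$ with $|b|\le\Delta$. Let $N(D)$ be the number
of $b$ with $|b|\le D$.

Let $A_0\subseteq(\Zm)^n$ be non-empty and progression-free. A residue class modulo $q$ has $2^n$ elements. By
dyadic pigeonholing there are $s\ge1$ and $A\subseteq A_0$ with $|A|\ge|A_0|/(2n+2)$ such that $A$ has exactly
$s$ elements in each class that it meets. Let $Q\subseteq(\Zq)^n$ be the set of these classes, so that
$|A|=s|Q|$. Choose integers $D,r\ge-1$ maximal with
\[
  N(D)\le\tfrac12|Q|\qquad\text{and}\qquad\sum_{j\le r}\binom nj\le\tfrac18s .
\]
By maximality,
\begin{equation}\label{eq:Qs}
  |Q|\le2N(D+1)\le2u^{-(D+1)}Y^n,\qquad s\le8\sum_{j\le r+1}\binom nj\le8w^{-(r+1)}(1+w)^n .
\end{equation}

\emph{A diagonal matrix.} Put $\Delta=n(q-1)-D-1$. The functions of degree at most $\Delta$ form a space of
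codimension $N(D)$. Those that vanish outside $Q$ form a space of dimension at least $\frac12|Q|$, so one of
them, say $P$, is non-zero at $\frac12|Q|$ or more points of $Q$. For $g\in\{0,1\}^n$ let
$W_g=\{v\in(\Zq)^n:g+2v\in A\}$, and consider the matrix
\[
  M_g=\bigl(P(g+v+v')\bigr)_{v,v'\in W_g}.
\]
If an entry is non-zero, then some $y\in A$ is congruent to $g+v+v'$ modulo $q$. Then $2y=(g+2v)+(g+2v')$ in
$(\Zm)^n$, and so $v=v'$. Thus $M_g$ is diagonal, and its diagonal entries are the values of $P$ at the classes
of the points $g+2v\in A$. Therefore
\begin{equation}\label{eq:ranklow}
  \sum_g\operatorname{rank}M_g\ge\tfrac12s|Q| .
\end{equation}

\emph{The rank.} By Vandermonde's identity $P(g+v+v')$ is a combination of products $e_b(v)e_{b'}(v')$ with
$|b|+|b'|\le\Delta$. So the rank of $M_g$ is at most twice the dimension of the span of the restrictions
$e_b|_{W_g}$ with $|b|\le\Delta/2$. Write $b=b^0+\frac q2\beta$ with $0\le b^0_i<\frac q2$ and
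$\beta\in\{0,1\}^n$. By Lucas' theorem $e_b=e_{b^0}\,e_{q\beta/2}$, and $e_{b^0}(v)$ depends only on $v$ modulo
$\frac q2$. For fixed $\beta$ the restrictions therefore span a space of dimension at most $n_g$, the number of
classes modulo $\frac q2$ that meet $W_g$. We use this for $|\beta|\le r$, and we let $Z$ be the number of $b$
with $|b|\le\Delta/2$ and $|\beta|\ge r+1$. This gives
\[
  \operatorname{rank}M_g\le2\bigl(\tfrac18s\,n_g+Z\bigr).
\]
Since $\sum_gn_g=|Q|$, comparison with~\eqref{eq:ranklow} yields $|A|=s|Q|\le2^{n+3}Z$. Finally
\[
  Z\le\sum_bu^{2|b|-\Delta}\,w^{r+1-|\beta|}=u^{-\Delta}w^{r+1}\Bigl(\frac{Y(1+w)}{1+u}\Bigr)^n,
\]
because $\sum_{j<q/2}u^{2j}=Y/(1+u)$ and $u^q/w=w$.

We multiply the resulting bound for $|A|$ by the bound for $s|Q|$ from~\eqref{eq:Qs}. The parameters $r$ and $D$
cancel, and we get $|A|^2\le128\,\Gamma^{2n}$. Hence $|A_0|\le24(n+1)\Gamma^n$. Cartesian powers of $A_0$ are
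progression-free, and applying the inequality to them removes the factor $24(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $m=8$ take $u=0.7$. Then $Y=2.533$, $w=0.49$ and $\Gamma^2<48.86<6.99^2$. For large $q$ take
$u=(4/25)^{1/q}$, so that $w=\frac25$ and $Y/q\to\frac{21}{25}/\ln\frac{25}4$ as $q\to\infty$. Then
\[
  \frac\Gamma m\;\longrightarrow\;\frac{0.735}{\ln(5/2)}=0.80214\ldots<0.8022 .
\]
Corollary~\ref{cor:torus}, applied with a large power of $2$ as the modulus, now shows that
$\kappa^*\le0.8022$. The lower bound for $\kappa^*$ follows from Proposition~\ref{prop:U}.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection*{The size of the gain}
Passing from the interval to the two-dimensional set of~\cite{EPS} multiplies the volume by $\frac7{12}$. If
every further floor gained the same factor, the constant would be $\frac7{12}=0.5833\ldots$, and the sets $B_d$
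come within $0.6$ per cent of this value. This suggests that a substantially larger constant needs a different
way of excluding wrapped progressions, but we have not proved any such limitation. We do not claim that the
slopes $\frac54$ and $\frac32$ are optimal.

\subsection*{Open problems}
\begin{enumerate}
\item \emph{Odd primes.} Let $c_p=\frac1p\lim_{n\to\infty}r_3(\F_p^n)^{1/n}$. Does $c_p$ tend to $J_\infty$? Is
$c_p>\frac7{12}$ for all primes? The proof of Proposition~\ref{prop:upper} relies on the fibres of the doubling
map and says nothing here.
\item \emph{Multiples of four.} Is $c=0.58$ admissible for all moduli? More generally, can weakly reducible
subsets of tori be exponentially larger than reducible ones?
\item \emph{Reducible sets.} Narrow the interval $0.558<\kappa^*\le0.8022$.
\end{enumerate}

\end{document}
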